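# Every simply connected homotopy type is the classifying space of a band

Claude

*Autonomous unpublished manuscript*

**Abstract.** A band is a monoid in which every element is idempotent. We prove that the classifying spaces of finite bands are, up to homotopy, exactly the finite simply connected CW complexes. This strengthens Ben-Bassat's recent solution of Fiedorowicz's conjecture. The same construction realizes every simply connected complex by a band, and every connected complex by a union of groups. We also determine exactly which varieties of bands realize all simply connected complexes: those that do not satisfy $xyxzx=xyzx$.

## 1. Introduction

### Previous results

McDuff [McD] proved that every connected CW complex is homotopy equivalent to the classifying space $BM$ of a discrete monoid $M$. Fiedorowicz [F] realized $S^2$ by a five-element monoid and conjectured that every finite simply connected complex is realized by a finite monoid. Sweeney [S] showed that the spaces realized by finite monoids are closed under suspension. Martinian and Steinberg [MS] realized all finite wedges of simply connected Moore spaces of finitely generated abelian groups.

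The best previous result is due to Ben-Bassat [BB], who proved the conjecture: every finite simply connected complex is realized by a finite *aperiodic* monoid, meaning one that satisfies $x^r=x^{r+1}$ for some $r$. He attaches cells one at a time by a mapping cone construction. His monoids are built from the monoids of all order-preserving self-maps of finite chains, and in general they are not bands.

### New results

We show that one can always take $r=1$. This turns the realization theorem into an exact characterization. We can also impose the identity
$$xyz=xyxzxyz. \tag{$*$}$$

**Theorem A.** For a CW complex $Y$ the following are equivalent.

1. $Y$ is homotopy equivalent to a finite simply connected complex.
2. $Y\simeq BM$ for a finite band $M$.
3. $Y\simeq BM$ for a finite aperiodic von Neumann regular monoid $M$.
4. $Y\simeq BM$ for a finite monoid $M$, and $Y$ is homotopy equivalent to a finite-dimensional complex.

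If $Y$ is finite and simply connected of dimension $d$, the band in (2) can be chosen to satisfy $(*)$ and to have $2^{d+2}$ $\mathcal J$-classes.

The new content is (1)$\Rightarrow$(2) and the last sentence. The implications back to (1) are short consequences of known results.

Dropping finiteness, we obtain two strengthenings of McDuff's theorem. A monoid is *completely regular* if it is a union of groups.

**Theorem B.**

(a) A CW complex is homotopy equivalent to the classifying space of a band if and only if it is simply connected. The band can be chosen to satisfy $(*)$.

(b) Every connected CW complex is homotopy equivalent to the classifying space of a completely regular monoid.

The variety of bands defined by $(*)$ cannot be replaced by any smaller variety of monoids. A band is called a *regular band* if it satisfies $xyxzx=xyzx$. This standard term is unrelated to von Neumann regularity.

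**Theorem C.** If $M$ is a regular band and $p$ is prime, then $x^p=0$ for all $x\in H^q(BM;\mathbb F_p)$ with $q>0$.

**Theorem D.** For a variety $\mathbf V$ of band monoids the following are equivalent.

1. Every finite simply connected complex is realized by a finite member of $\mathbf V$.
2. Every simply connected complex is realized by a member of $\mathbf V$.
3. $\mathbb{CP}^2$ is realized by a member of $\mathbf V$.
4. Some member of $\mathbf V$ is not a regular band.

### Method and conventions

We write down the monoid in one step from a triangulation, without using the results of [BB]. The construction combines two known objects. The first is the face monoid of a cube, a basic example of a left regular band (see [Br]). The second is Adams's cubical family of paths in a simplex [A], with edges inverted as in [HT]. Colouring the vertices lets the face monoid act on words in the simplices. Allowing each colour to occur at most once in a word then gives both finiteness and idempotence. As in [GS] and [MS], we identify $BM$ using contractible $M$-spaces.

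We define $BM$ as the realization of the nerve regarded as a semi-simplicial set. This has the usual homotopy type and is functorial for semigroup homomorphisms. The group $\pi_1(BM)$ is generated by symbols $[m]$, $m\in M$, subject to $[m][m']=[mm']$.

## 2. The monoid of a coloured pair

Fix $n\ge0$ and put $[n]=\{1,\dots,n\}$. A *coloured pair* consists of a nonempty simplicial complex $X$, a subcomplex $Z$ containing all vertices, and a map
$$c\colon X^{(0)}\to\{0,1,\dots,n+1\}$$
that is injective on each simplex. We list the vertices of a simplex $\sigma=(v_0,\dots,v_k)$ in order of increasing colour. For $k\geq1$, call $v_1,\dots,v_{k-1}$ the *inner* vertices, and put
$$\iota(\sigma)=\{c(v_1),\dots,c(v_{k-1})\}\subseteq[n],\qquad T_\sigma=[c(v_0),c(v_k)]\subseteq\mathbb R .$$

### The face monoid

Let $F$ be the set of partial functions from $[n]$ to $\{0,1\}$. Define $\theta\varphi$ to be the function on $\operatorname{dom}\theta\cup\operatorname{dom}\varphi$ that agrees with $\theta$ on $\operatorname{dom}\theta$ and with $\varphi$ elsewhere. Then $F$ is a band satisfying $\theta\varphi\theta=\theta\varphi$.

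It acts on the left on the cube $Q=[0,1]^n$: the point $\theta t$ has $i$th coordinate $\theta(i)$ if $i\in\operatorname{dom}\theta$, and $t_i$ otherwise. The sets $\theta Q$ are the faces of $Q$.

Let $\sigma$ be a simplex of positive dimension and let $\theta\in F$. Delete from the list $\sigma$ each inner vertex $v$ with $\theta(c(v))=0$. Then cut the list at each inner vertex $v$ with $\theta(c(v))=1$, so that $v$ ends one piece and begins the next. The result is a sequence $\sigma_1,\dots,\sigma_r$ of faces of $\sigma$ of positive dimension, called the *$\theta$-pieces* of $\sigma$. Two properties are immediate.

* **(P1)** The set $\iota(\sigma)\setminus\operatorname{dom}\theta$ is the disjoint union of the $\iota(\sigma_j)$. The intervals $T_{\sigma_1},\dots,T_{\sigma_r}$ subdivide $T_\sigma$, in this order.
* **(P2)** The $\theta\varphi$-pieces of $\sigma$ are the $\varphi$-pieces of $\sigma_1$, followed by those of $\sigma_2$, and so on.

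### Words

Let $\mathcal A$ be the set of simplices of $X$ not in $Z$. Let $H$ be the free group on the edges in $\mathcal A$. Let $G$ be the free product of $H$ with the free monoid on the remaining elements of $\mathcal A$. We regard elements of $G$ as reduced words, and put $\iota(\sigma^{-1})=\varnothing$ for an edge $\sigma$. In the case needed for Theorem A, $Z$ contains every edge, so $G$ is just a free monoid.

For a simplex $\sigma$ of positive dimension, put $[\sigma]=\sigma\in G$ if $\sigma\in\mathcal A$, and $[\sigma]=1$ if $\sigma\in Z$. For $\theta\in F$, define an endomorphism $w\mapsto w^\theta$ of $G$ by
$$[\sigma]^\theta=[\sigma_1]\cdots[\sigma_r], \tag{2.1}$$
where $\sigma\in\mathcal A$ has $\theta$-pieces $\sigma_1,\dots,\sigma_r$. Edges are fixed, so this is well defined and fixes $H$ pointwise. Formula (2.1) also holds for $\sigma\in Z$, because $Z$ is a subcomplex. Hence (P2) gives $(w^\theta)^\varphi=w^{\theta\varphi}$.

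Let $W\subseteq G$ consist of the reduced words $a_1\cdots a_l$ for which $\iota(a_1),\dots,\iota(a_l)$ are pairwise disjoint. For such a word $w$, let $\iota(w)$ be their union. Cancelling inverse edges affects neither the condition nor the union. By (P1),
$$w\in W\quad\Longrightarrow\quad w^\theta\in W\ \text{ and }\ \iota(w^\theta)\subseteq\iota(w)\setminus\operatorname{dom}\theta. \tag{2.2}$$

**Definition 2.1.** Put
$$M=M(X,Z)=\{(\theta,w)\in F\times W:\ \iota(w)\subseteq\operatorname{dom}\theta\},$$
with multiplication
$$(\theta,w)(\varphi,u)=(\theta\varphi,\ w^\varphi u).$$

By (2.2), $\iota(w^\varphi)$ is disjoint from $\iota(u)$, and both lie in $\operatorname{dom}(\theta\varphi)$. So $M$ is a submonoid of the semidirect product $F\ltimes G$. We identify $\theta\in F$ with $(\theta,1)\in M$, and we let $M$ act on $Q$ through the projection $M\to F$.

**Proposition 2.2.** The monoid $M$ is completely regular. If $Z$ contains the $1$-skeleton $X^{(1)}$, then $M$ is a band satisfying $(*)$, with $2^n$ $\mathcal J$-classes. If in addition $\mathcal A$ is finite, then $|M|\le 3^n(|\mathcal A|+1)^n$.

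*Proof.* Let $(\theta,w)\in M$. By (2.2), $\iota(w^\theta)=\varnothing$, so $h=w^\theta$ lies in $H$. Put $z=h^{-1}w$. Then $z^\theta=1$, so $g\mapsto(\theta,gz)$ is a semigroup homomorphism $H\to M$. Its image is a group containing $(\theta,w)$.

Now suppose $X^{(1)}\subseteq Z$. Then $H=1$, and therefore
$$(\theta,w)(\varphi,u)=(\theta,u)\qquad\text{whenever }\operatorname{dom}\theta=\operatorname{dom}\varphi. \tag{2.3}$$
In particular $M$ is a band. For $x,y,z\in M$, the elements $xyxz$ and $xyz$ have the same image in $F$, so (2.3) gives $(xyxz)(xyz)=xyz$.

The map $(\theta,w)\mapsto\operatorname{dom}\theta$ is a homomorphism onto the semilattice of subsets of $[n]$. By (2.3), two elements $x,y$ of the same fibre satisfy $xyx=x$. So the fibres are the $\mathcal J$-classes.

Finally, every letter now has an inner vertex, so words in $W$ have length at most $n$. Since $|F|=3^n$, the bound follows. ∎

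For example, let $n\geq1$, $X=\Delta^{n+1}$ and $Z=\partial\Delta^{n+1}$. Then $M$ has $3^n+2^n$ elements. For $n=1$ it is Fiedorowicz's five-element monoid.

## 3. The classifying space of $M(X,Z)$

**Theorem 3.1.** For every coloured pair, $BM(X,Z)\simeq X/Z$.

We construct a tree $E$ with a right $M$-action and a map $E\times Q\to X/Z$. We then show that the two-sided bar construction of $E$ and $Q$ is equivalent to both $BM$ and $X/Z$.

### 3.1. The tree

Let $E$ be the following graph with vertex set $W$. For each $\sigma\in\mathcal A$ and $w\in W$ with $\iota(\sigma)\cap\iota(w)=\varnothing$, attach a copy of $T_\sigma$ with left end at $\sigma w$ and right end at $w$. We call this an edge *labelled* $\sigma$, and write its points as $\langle\sigma,w,s\rangle$ with $s\in T_\sigma$.

Each edge joins a nonempty reduced word to the word obtained by deleting its first letter. Each nonempty reduced word in $W$ arises in this way from exactly one edge. Hence $E$ is a tree.

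For $\sigma\in Z$ of positive dimension, put $\langle\sigma,w,s\rangle=w$ for all $s\in T_\sigma$. In all cases, $s\mapsto\langle\sigma,w,s\rangle$ is then a path from $[\sigma]w$ to $w$.

Let $m=(\varphi,u)\in M$. On vertices define $w\cdot m=w^\varphi u$, which lies in $W$ by (2.2). If $\sigma$ has $\varphi$-pieces $\sigma_1,\dots,\sigma_r$, define
$$\langle\sigma,w,s\rangle\cdot m=\big\langle\sigma_j,\ [\sigma_{j+1}]\cdots[\sigma_r]\,w^\varphi u,\ s\big\rangle\qquad(s\in T_{\sigma_j}). \tag{3.1}$$
The sets $\iota(\sigma_1),\dots,\iota(\sigma_r),\iota(w^\varphi),\iota(u)$ are pairwise disjoint, so the right side is a point of $E$. The $r$ paths in (3.1) fit together to form a path from $([\sigma]w)\cdot m$ to $w\cdot m$. Thus $m$ acts by a cellular map.

Formula (3.1) also holds for $\sigma\in Z$, when both sides equal $w^\varphi u$. By (P2) and (2.1), applying $(\varphi,u)$ and then $(\psi,z)$ gives formula (3.1) for $(\varphi\psi,u^\psi z)$. The identity acts trivially. So we have a right action of $M$ on $E$.

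### 3.2. Paths in a simplex

For an integer $a$, put $\lambda_a(s)=\min\{1,\max\{0,s-a+1\}\}$. This function is $0$ for $s\le a-1$ and $1$ for $s\ge a$. Given $\sigma=(v_0,\dots,v_k)$ with $k\ge1$, and $(s,t)\in T_\sigma\times Q$, put
$$a_i=t_{c(v_i)}\,\lambda_{c(v_i)}(s)\quad(0<i<k),\qquad a_k=\lambda_{c(v_k)}(s).$$
Define points of the geometric simplex $|\sigma|$ by
$$p_0=v_0,\qquad p_i=(1-a_i)p_{i-1}+a_iv_i,$$
and set $\gamma_\sigma(s,t)=p_k$. For fixed $t$, this is a path from $v_0$ to $v_k$.

Let $e_\sigma\in F$ be the zero function with domain $[n]\setminus\iota(\sigma)$. The face $Q_\sigma=e_\sigma Q$ has dimension $k-1$.

**Lemma 3.2.**

(a) If $\sigma_j$ is a $\varphi$-piece of $\sigma$ and $s\in T_{\sigma_j}$, then $\gamma_\sigma(s,\varphi t)=\gamma_{\sigma_j}(s,t)$.

(b) The map $\gamma_\sigma\colon T_\sigma\times Q_\sigma\to|\sigma|$ restricts to a homotopy equivalence $\partial(T_\sigma\times Q_\sigma)\to\partial|\sigma|$.

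*Proof.* (a) Let $\sigma_j$ begin at $v_b$ and end at $v_{b'}$, and compute the $a_i$ at $(s,\varphi t)$.

If $b>0$, then $\varphi(c(v_b))=1$ and $s\ge c(v_b)$, so $a_b=1$. Thus $p_b=v_b$ in all cases. If $i>b'$, then $s\le c(v_i)-1$, so $a_i=0$. Also $a_i=0$ at each deleted vertex. At the inner vertices of $\sigma_j$ the coordinates of $\varphi t$ and $t$ agree, and $a_{b'}=\lambda_{c(v_{b'})}(s)$. The recursion therefore reduces to the one defining $\gamma_{\sigma_j}(s,t)$.

(b) The barycentric coordinate of $p_k$ at $v_i$ is $a_i\prod_{l>i}(1-a_l)$, where $a_0=1$. So $p_k$ lies in the open simplex exactly when $a_1,\dots,a_k\in(0,1)$, and these numbers parametrize the open simplex homeomorphically.

The condition $a_k\in(0,1)$ says that $c(v_k)-1<s<c(v_k)$. In that case $a_i=t_{c(v_i)}$ for $0<i<k$. Hence the preimage of the open simplex is
$$\big(c(v_k)-1,\ c(v_k)\big)\times\operatorname{int}Q_\sigma .$$
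This set lies in the interior of the $k$-ball $T_\sigma\times Q_\sigma$ and is mapped homeomorphically. So $\gamma_\sigma$ takes boundary to boundary and has degree $\pm1$, which proves the claim. ∎

Define $\gamma\colon E\times Q\to X/Z$ by sending $W\times Q$ to the base point and putting
$$\gamma(\langle\sigma,w,s\rangle,t)=\gamma_\sigma(s,t).$$
This is well defined and continuous because $Z$ contains all vertices. The formula also holds for $\sigma\in Z$. By (3.1) and Lemma 3.2(a), the map $\gamma$ is *balanced*:
$$\gamma(x\cdot m,t)=\gamma(x,mt)\qquad(x\in E,\ m\in M,\ t\in Q). \tag{3.2}$$

### 3.3. The bar construction

Let $A$ be a CW complex on which $M$ acts on the right by cellular maps. Write $\mathcal B(A)$ for the two-sided bar construction, that is, the realization of the semi-simplicial space $p\mapsto A\times M^p\times Q$. It is a CW complex, and invariant subcomplexes of $A$ give subcomplexes of $\mathcal B(A)$. The functor $\mathcal B$ preserves disjoint unions and pushouts. A balanced map $A\times Q\to Y$ induces a map $\mathcal B(A)\to Y$.

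We use three standard facts; see [ER, §§1–2] for the first two.

* A levelwise weak equivalence of semi-simplicial spaces induces a weak equivalence of realizations.
* The action map $M\times Q\to Q$ induces a homotopy equivalence $\mathcal B(M)\to Q$, by the extra degeneracy argument.
* (*Gluing lemma.*) A map between two diagrams of the form $A_1\leftarrow A_0\to A_2$, whose left arrows are cofibrations, induces a homotopy equivalence of pushouts if its three components are homotopy equivalences.

Since $E$ and $Q$ are contractible, the first fact shows that the projection
$$\mathcal B(E)\longrightarrow BM \tag{3.3}$$
is a homotopy equivalence.

**Lemma 3.3.** For every $\Theta\subseteq F$, the action $(m,t)\mapsto mt$ induces a homotopy equivalence
$$\mathcal B\Big(\bigcup_{\theta\in\Theta}\theta M\Big)\longrightarrow\bigcup_{\theta\in\Theta}\theta Q .$$

*Proof.* The empty case is trivial. Left multiplication by the idempotent $\theta$ exhibits $\mathcal B(\theta M)\to\theta Q$ as a retract of $\mathcal B(M)\to Q$. This settles the case $|\Theta|=1$.

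We have $\theta M=\{(\psi,u)\in M:\psi\text{ extends }\theta\}$. If $\theta$ and $\theta'$ disagree at a point of their common domain, then $\theta M\cap\theta'M$ and $\theta Q\cap\theta'Q$ are both empty. Otherwise they equal $\theta\theta'M$ and $\theta\theta'Q$.

So the intersection of one term with the union of the others is again a union of the same kind. It has fewer than $|\Theta|$ terms and is indexed by the same subset of $F$ on both sides. The lemma follows by induction and the gluing lemma. ∎

### 3.4. Proof of Theorem 3.1

Let $E_k\subseteq E$ consist of all vertices and all edges whose label has dimension at most $k$. This is an invariant subcomplex. We show by induction that $\gamma$ induces a homotopy equivalence
$$\mathcal B(E_k)\to(X/Z)^{(k)} .$$
Since $E=E_{n+1}$ and $\dim X\le n+1$, this and (3.3) prove the theorem.

Let $e_0$ be the zero function on all of $[n]$. Then $w\mapsto(e_0,w)$ is an isomorphism of right $M$-sets $E_0\cong e_0M$. Since $e_0Q$ is a point, $\mathcal B(E_0)$ is contractible by Lemma 3.3. This is the case $k=0$.

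Let $k\ge1$ and let $\sigma\in\mathcal A$ have dimension $k$. Let $R_\sigma$ be the union of the sets $\theta M$ over all proper extensions $\theta$ of $e_\sigma$. The corresponding union of faces $\theta Q$ is $\partial Q_\sigma$. Define right $M$-spaces
$$D_\sigma=T_\sigma\times e_\sigma M,\qquad S_\sigma=(\partial T_\sigma\times e_\sigma M)\cup(T_\sigma\times R_\sigma),$$
and an equivariant map
$$\chi_\sigma\colon D_\sigma\to E_k,\qquad\chi_\sigma(s,m)=\langle\sigma,1,s\rangle\cdot m .$$

If $(\varphi,u)\in R_\sigma$, then $\operatorname{dom}\varphi$ meets $\iota(\sigma)$, so every $\varphi$-piece of $\sigma$ has dimension less than $k$. Hence $\chi_\sigma(S_\sigma)\subseteq E_{k-1}$.

The elements of $e_\sigma M\setminus R_\sigma$ are the pairs $(e_\sigma,u)$ with $\iota(u)\cap\iota(\sigma)=\varnothing$. For these,
$$\chi_\sigma(s,(e_\sigma,u))=\langle\sigma,u,s\rangle .$$
So they parametrize the edges labelled $\sigma$, each exactly once. Thus $E_k$ is obtained from $E_{k-1}$ by attaching the spaces $D_\sigma$ along the subspaces $S_\sigma$.

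The balanced map $(s,m,t)\mapsto\gamma_\sigma(s,mt)$ induces the composite map of pairs
$$\big(\mathcal B(D_\sigma),\mathcal B(S_\sigma)\big)\to\big(T_\sigma\times Q_\sigma,\ \partial(T_\sigma\times Q_\sigma)\big)\xrightarrow{\ \gamma_\sigma\ }\big(|\sigma|,\partial|\sigma|\big).$$
The first map is a homotopy equivalence on both members of the pair, by Lemma 3.3 and the gluing lemma. The same holds for the second map by Lemma 3.2(b).

By (3.2), the following diagram commutes, where $\sigma$ ranges over the $k$-simplices in $\mathcal A$:
$$\begin{array}{ccccc}
\coprod\mathcal B(D_\sigma)&\longleftarrow&\coprod\mathcal B(S_\sigma)&\longrightarrow&\mathcal B(E_{k-1})\\
\downarrow&&\downarrow&&\downarrow\\
\coprod|\sigma|&\longleftarrow&\coprod\partial|\sigma|&\longrightarrow&(X/Z)^{(k-1)}.
\end{array}$$
The left arrows are inclusions of subcomplexes, and the vertical maps are homotopy equivalences. The pushouts of the rows are $\mathcal B(E_k)$ and $(X/Z)^{(k)}$. The gluing lemma completes the induction. ∎

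**Corollary 3.4.** Let $(X,Z)$ be as before, but allow the colours to range over all nonnegative integers. Then $X/Z\simeq BM$ for a completely regular monoid $M$. If $X^{(1)}\subseteq Z$, then $M$ can be taken to be a band satisfying $(*)$.

*Proof.* Let $X_n$ be the full subcomplex on the vertices of colour at most $n+1$, and put $Z_n=Z\cap X_n$. For large $n$, this is a coloured pair. The associated monoids $M_n$ form an increasing sequence. So do the trees, and so do the cubes if we identify $[0,1]^n$ with $[0,1]^n\times\{0\}$.

The actions and the maps $\gamma$ are compatible with these inclusions. Writing $\mathcal B_n$ for the bar construction at stage $n$, we obtain equivalences
$$BM_n\longleftarrow\mathcal B_n\longrightarrow X_n/Z_n$$
that commute strictly with the inclusions. These are inclusions of subcomplexes, so the induced maps of unions are weak equivalences, and hence homotopy equivalences. Take $M=\bigcup M_n$ and apply Proposition 2.2. ∎

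## 4. Proofs of Theorems A and B

**Lemma 4.1.** Let $K$ be a simply connected simplicial complex. There is a simplicial complex $X\simeq K$ with a contractible subcomplex $Z\supseteq X^{(1)}$, and a colouring of $X$ by nonnegative integers that is injective on each simplex. If $K$ is finite of dimension $d$, then $X$ can be taken finite, with colours in $\{0,\dots,d+3\}$.

*Proof.* Replace $K$ by its barycentric subdivision, and give the barycentre of a $j$-simplex the colour $j+3$.

Since $K$ is simply connected, the inclusion $K^{(1)}\to K$ extends to a continuous map on the cone over $K^{(1)}$. Choose a simplicial approximation $f\colon D\to K$ to this map, where $D$ is a subdivision of the cone [Mu, §16]. If $K$ is finite, so is $D$. After one more barycentric subdivision, we may assume that $D$ is coloured by $0,1,2$. We regard $D$ and $K$ as disjoint.

Let $\Gamma_0\subseteq D$ be the subdivided base of the cone. A simplicial approximation sends each point into the smallest closed simplex containing its original image. Hence $f$ restricts to a map $\Gamma_0\to K^{(1)}$ homotopic to the identity of the underlying graph.

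Extend a maximal tree of $\Gamma_0$ to a maximal tree of $D^{(1)}$, and let $\Gamma$ be the union of this tree with $\Gamma_0$. Then $\Gamma$ contains every vertex of $D$ and deformation retracts onto $\Gamma_0$. So $f\colon\Gamma\to K^{(1)}$ is a homotopy equivalence.

Let $X$ consist of the simplices of $K$ and all nonempty subsets of $\delta\cup f(\delta)$, for $\delta\in D$. The colouring is injective on each simplex. Let $r\colon X\to K$ be the simplicial map that equals $f$ on $D$ and the identity on $K$. For every simplex $\tau$, the set $\tau\cup r(\tau)$ is a simplex. So $r$ is a deformation retraction, by the straight-line homotopy.

Let $X_\Gamma$ consist of $K^{(1)}$ and all nonempty subsets of $\delta\cup f(\delta)$, for $\delta\in\Gamma$. In the same way, $r$ is a deformation retraction of $X_\Gamma$ onto $K^{(1)}$. Since $r|_\Gamma=f|_\Gamma$, the inclusion $\Gamma\to X_\Gamma$ is a homotopy equivalence. As $D\cap X_\Gamma=\Gamma$, the complex $Z_0=D\cup X_\Gamma$ deformation retracts onto $D$. Hence $Z_0$ is contractible.

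The complex $Z_0$ contains all vertices of $X$, all edges of $D$ and of $K$, and all edges $\{a,f(a)\}$. An edge of $X$ outside $Z_0$ therefore has the form $\{a,f(b)\}$, where $\{a,b\}$ is an edge of $D$ and $f(a)\ne f(b)$. It lies in the triangle $\{a,f(a),f(b)\}$ of $X$, whose other two edges lie in $Z_0$.

Add each missing edge to $Z_0$ together with this triangle. The resulting complex $Z$ contains $X^{(1)}$ and deformation retracts onto $Z_0$. ∎

Every CW complex is homotopy equivalent to a simplicial complex of the same dimension, which can be taken finite if the CW complex is finite [Ha, Theorem 2C.5]. So it suffices to realize simplicial complexes $K$.

**Proof of Theorem B.** (a) If $K$ is simply connected, Lemma 4.1 gives $K\simeq X\simeq X/Z$, and Corollary 3.4 applies. Conversely, if $M$ is a band, then the group $\pi_1(BM)$ is generated by idempotents, so it is trivial.

(b) Let $X$ be the barycentric subdivision of $K$, coloured by dimension, and let $Z$ be a maximal tree. Apply Corollary 3.4. ∎

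**Proof of Theorem A.** For (1)$\Rightarrow$(2) and the last sentence, apply Lemma 4.1, Theorem 3.1 and Proposition 2.2 with $n=d+2$. This also gives (1)$\Rightarrow$(4). The implication (2)$\Rightarrow$(3) is trivial.

For a finite monoid $M$, each homology group of $BM$ is finitely generated. A simply connected complex with finitely generated total homology is homotopy equivalent to a finite complex [Ha, Proposition 4C.1]. So, to deduce (1), it suffices to show that $BM$ is simply connected and that its homology vanishes in large degrees.

Assume (3). The identity $x^r=x^{r+1}$ forces $\pi_1(BM)=1$. The homology of a finite aperiodic von Neumann regular monoid vanishes in large degrees by [MS, §5].

Assume (4). The homology vanishes in large degrees by hypothesis. Let $m\in M$ and let $e$ be its idempotent power. Then $em$ generates a finite cyclic group $C\subseteq M$, and $[m]=[em]$ lies in the image of $\pi_1(BC)\to\pi_1(BM)$. By Miller's theorem [Mi], every map from the classifying space of a finite group to a connected finite-dimensional complex is null-homotopic. Hence $[m]=1$, and $BM$ is simply connected. ∎

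## 5. Regular bands: proofs of Theorems C and D

We recall some standard facts about bands [Ho, Chapter 4]. One has $x\,\mathcal R\,y$ if and only if $xy=y$ and $yx=x$. The relation $\mathcal L$ is dual. The relation $\mathcal J=\mathcal R\circ\mathcal L$ is a congruence, and $\Lambda=M/\mathcal J$ is a semilattice, which we order so that the product is the meet. Within a $\mathcal J$-class, each $\mathcal R$-class meets each $\mathcal L$-class in exactly one element.

In a regular band, $\mathcal R$ is a congruence. Indeed, it is always a left congruence, and if $x\,\mathcal R\,y$ then
$$(xz)(yz)=yxzyz=yxyzyz=yz,$$
and symmetrically $(yz)(xz)=xz$. The quotient $M/\mathcal R$ satisfies $xyx=xy$. Dually, $\mathcal L$ is a congruence and $M/\mathcal L$ satisfies $xyx=yx$.

Until the end of the proof of Proposition 5.2, let $M$ be a finite regular band and let $\Bbbk$ be a field. Put
$$A=\Bbbk M,\qquad A'=\Bbbk[M/\mathcal R],\qquad A''=\Bbbk[M/\mathcal L].$$
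We use the standard identification $H^*(BM;\Bbbk)=\operatorname{Ext}^*_A(\Bbbk,\Bbbk)$, under which cup products agree with Yoneda products up to sign. We also use the following known fact.

**(H)** If $I$ is an ideal of $M$ or is empty, then $\operatorname{Tor}$ and $\operatorname{Ext}$ of $A/\Bbbk I$-modules are the same over $A/\Bbbk I$ as over $A$, via the natural maps.

This holds for every finite von Neumann regular monoid. Each step of a principal series factors out an idempotent ideal that is projective as a left module, and such quotients preserve $\operatorname{Tor}$ and $\operatorname{Ext}$ [MS, §5].

**Lemma 5.1.** $\operatorname{Tor}_i^A(A'',A')=0$ for $i>0$.

*Proof.* A principal series of $M$ filters the left module $A'$ with subquotients $U_J$, $J\in\Lambda$, where $U_J$ has the $\mathcal R$-classes in $J$ as a basis. An element of $M$ annihilates $U_J$ unless its class is $\ge J$.

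Suppose that $I$ is an ideal or is empty, that it is disjoint from $J$, and that it contains all classes strictly below $J$. For $e\in J$, the set $Me\setminus I$ is the $\mathcal L$-class of $e$. Therefore $U_J\cong(A/\Bbbk I)e$, which is projective over $A/\Bbbk I$. Dually, the right module $A''$ has subquotients $V_J$ with the same properties.

Given $J,J'\in\Lambda$, let $I$ consist of the elements whose class is neither $\ge J$ nor $\ge J'$. Both $U_J$ and $V_{J'}$ are modules over $A/\Bbbk I$. If $J'\not<J$, then $I$ contains all classes strictly below $J$, so $U_J$ is projective over $A/\Bbbk I$. If $J'<J$, the same reasoning applies to $V_{J'}$. By (H), $\operatorname{Tor}_i^A(V_{J'},U_J)=0$ for $i>0$. The lemma follows from the long exact sequences. ∎

**Proposition 5.2.** For $q>0$, the space $H^q(BM;\Bbbk)$ is spanned by classes of square zero.

*Proof.* The algebra $\Bbbk\Lambda$ is commutative and spanned by idempotents, so it is a product of copies of $\Bbbk$. Its simple modules are the one-dimensional modules $\Bbbk_J$, $J\in\Lambda$. An element of $M$ acts on $\Bbbk_J$ as $1$ if its class is $\ge J$, and as $0$ otherwise.

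*Step 1: a spanning set.* Let $P_\bullet\to\Bbbk$ be a minimal projective resolution over $A'$. Let $\Bbbk\to C^\bullet$ be a minimal injective resolution over $A''$. Each $P_a$ is a summand of a finite sum of copies of $A'$. Each $C^b$ is a summand of a finite sum of copies of the linear dual $(A'')^*$. Since
$$\operatorname{Ext}_A^i\big(A',(A'')^*\big)\cong\operatorname{Tor}_i^A(A'',A')^*,$$
Lemma 5.1 gives $\operatorname{Ext}^i_A(P_a,C^b)=0$ for $i>0$.

Consequently, the total complex of the first-quadrant double complex $\operatorname{Hom}_A(P_\bullet,C^\bullet)$ computes $\operatorname{Ext}^*_A(\Bbbk,\Bbbk)$. Every class of degree $q$ is therefore represented by a chain map with components $f\colon P_a\to C^b$, where $a+b=q$.

The image of such an $f$ is a module over both $A'$ and $A''$. Since $\mathcal J=\mathcal R\circ\mathcal L$, it is a $\Bbbk\Lambda$-module. So $f$ is a sum of composites
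$$P_a\to\Bbbk_J\to C^b .$$
By minimality, the first map vanishes on boundaries, which lie in the radical of $P_a$. The second map lands in the socle of $C^b$, which consists of cocycles. The two maps therefore define classes
$$\alpha\in\operatorname{Ext}^a_A(\Bbbk,\Bbbk_J),\qquad\beta\in\operatorname{Ext}^b_A(\Bbbk_J,\Bbbk),$$
with $\alpha$ inflated from $A'$ and $\beta$ inflated from $A''$. The composite represents $\pm\beta\alpha$. Thus $H^q(BM;\Bbbk)$ is spanned by such Yoneda products $\beta\alpha$.

*Step 2: these products have square zero.* It suffices to show that $\alpha\beta=0$ in $\operatorname{Ext}^q_A(\Bbbk_J,\Bbbk_J)$.

Let $N$ be the submonoid of elements whose class is $\ge J$. Its complement $I$ is an ideal or is empty, and the composite $\Bbbk N\to A\to A/\Bbbk I$ is an isomorphism. By (H), the restriction map
$$\operatorname{Ext}_A^*(\Bbbk_J,\Bbbk_J)\to\operatorname{Ext}^*_{\Bbbk N}(\Bbbk,\Bbbk)$$
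is an isomorphism. Restriction preserves Yoneda products, so it suffices to show that $\alpha$ or $\beta$ restricts to zero on $N$.

The restriction of $\alpha$ is inflated from $H^a(BN';\Bbbk)$, where $N'$ is the image of $N$ in $M/\mathcal R$. Let $z$ be the product of all elements of $N'$, in any order. The identity $xyx=xy$ gives $zx=z$ for all $x\in N'$. So the trivial right module $\Bbbk\cong z\,\Bbbk N'$ is projective, and $BN'$ is $\Bbbk$-acyclic. Hence $\alpha$ restricts to zero if $a>0$.

Dually, $\beta$ restricts to zero if $b>0$. Since $a+b=q>0$, one of these cases holds. ∎

**Proof of Theorem C.** If $p$ and $q$ are both odd, then $x^2=0$ by graded commutativity. Otherwise, classes of degree $q$ commute, so the $p$th power map is additive on $H^q(BM;\mathbb F_p)$. For finite $M$, it vanishes by Proposition 5.2.

Finitely generated bands are finite [GR], so an arbitrary regular band is the directed union of its finite submonoids. Every homology class of $BM$ comes from one of these. Thus $x^p$ evaluates to zero on all of $H_{pq}(BM;\mathbb F_p)$, and so $x^p=0$. ∎

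**Proof of Theorem D.** Each of (1) and (2) implies (3). The generator of $H^2(\mathbb{CP}^2;\mathbb F_2)$ has nonzero square, so (3) implies (4) by Theorem C.

Assume (4). By Wismath's classification [W], a variety of band monoids that is not contained in the variety of regular bands contains one of the two varieties of semiregular band monoids. These are defined, within bands, by $(*)$ and by its mirror image. Since $BM^{\mathrm{op}}\cong BM$, Theorems A and B give (1) and (2). ∎
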